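\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\adj{\operatorname{adj}}
\def\diag{\operatorname{diag}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\begin{document}
\title[Real and complex bifurcation values]{Real bifurcation values that are invisible over the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bifurcation set of a real polynomial need not be contained in that of its complexification, although it is in up to three variables. Smith theory forces the missed vanishing homology to have odd order. Conversely, all such groups occur in degrees at least four, even for complex coordinates, and every map of finite acyclic complexes is the real specialisation map of a family which is algebraically trivial over $\bC$.
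\end{abstract}

\maketitle

\section{Introduction}

A polynomial mapping $f\colon\bR^n\to\bR^p$ comes with two \emph{bifurcation sets}: the set $B(f)\subset\bR^p$ of values near which $f$ is not a trivial $C^\infty$-fibration, and the corresponding set $B(f_\bC)\subset\bC^p$ of its complexification. For $f=x+x^2y$ both are $\{0\}$. The second may have extra real points, as $f=(x^2+1)^2$ shows. Can it miss a point of the first?

For functions of two variables $B(f)$ is described exactly in \cite{TZ}, \cite{CP}, \cite{DJT}. In more variables one computes finite supersets, such as the critical and asymptotic critical values \cite{JK}, or the smaller sets obtained from Milnor curves and rational arcs by Dias and Tib\u ar \cite{DT}, see also \cite{DTT}. Their size is bounded by passing to $\bC$.

This passage is harmless for regularity conditions, since the Malgrange condition for $f_\bC$ implies the one for $f$. By Parusi\'nski's theorem \cite{Pa} one gets $B(f)\subset B(f_\bC)$ for functions with isolated singularities at infinity. The analogous inclusion for Lipschitz triviality is proved in \cite{CGM}. On the other hand, real bifurcation can be hard to see on the fibres themselves \cite{JT}.

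We study here how much of the real bifurcation is seen by the complex topology. By Smith theory, all real vanishing homology modulo $2$ is seen, and this gives $B(f)\subset B(f_\bC)$ for functions of at most three variables (Theorem \ref{t:smith}). The inclusion fails in general. Example \ref{ex:13} is a real polynomial in $13$ variables which is a \emph{complex coordinate}, i.e.\ a component of a polynomial automorphism of $\bC^{13}$, and has:
\[ B(f_\bC)=\emptyset \quad\mbox{whereas}\quad B(f)=\{0\}. \]
Hence no superset of $B(f)$ can be both invariant under complex automorphisms and empty for nonzero linear functions.

Our main results are two converses to Smith theory. Theorem \ref{t:homology} says that any finite abelian groups of odd order, in degrees $\ge4$, can be prescribed as the real vanishing homology of a complex coordinate, independently on the two sides of finitely many values. Theorem \ref{t:main} says that when there is no homology there is no constraint on homotopy types. Every map between finite acyclic complexes, of any dimensions and with any fundamental groups, is the real specialisation map of a family which is a trivial family of affine spaces over $\bC$. The fibres of such families are real forms of affine space. These are trivial in dimension two \cite{Ka}; see \cite{Kr} for the general problem.

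The topological model for these statements is Jones' converse to Smith's theorem \cite{Jo}. We use affine modifications \cite{KZ}, whose homotopy theory is studied in \cite{DPO}, and we follow Asanuma \cite{As} in detecting algebraic non-triviality on real points. The real and complex degrees of a self-map of $\SL_2$ are the signature and rank of Morel's degree \cite{Mo}, which suggested Section \ref{s:cones}. Lemma \ref{l:lift} adapts Quillen's and Suslin's methods \cite{Qu} to the automorphisms used by Gromov and Winkelmann \cite{Wi}. The step which reaches arbitrary complexes, Proposition \ref{p:rect}, combines restriction of scalars with the plus construction. The cases left open are listed in \S\ref{ss:questions}.

\section{Real and complex triviality}

\subsection{Vanishing homology}
Homology has integer coefficients unless otherwise stated, and \emph{acyclic} means having the homology of a point. We use freely semi-algebraic triangulation and Hardt's triviality theorem \cite{BCR}.

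\begin{definition}
Let $t\colon Z\to\bR$ be a polynomial function on a real algebraic set, and write $Z_I:=t^{-1}(I)$. The \emph{vanishing homology} at $c\in\bR$ consists of the finitely generated groups
\[ V^+_k(Z,c):=H_k(Z_{[c,c+\varepsilon]},Z_c),\qquad V^-_k(Z,c):=H_k(Z_{[c-\varepsilon,c]},Z_c), \]
where $0<\varepsilon\ll1$. For a polynomial $f\colon\bR^n\to\bR$ we write $V_k^\pm(f,c)$.
\end{definition}

These groups vanish if $t$ is a trivial fibration near $c$. Let $Z$ be nonsingular and $c$ a regular value. A manifold with boundary is homotopy equivalent to its interior, so $Z_{c+\varepsilon}\subset Z_{[c,c+\varepsilon]}$ is a homotopy equivalence. This defines up to homotopy the \emph{specialisation map} $Z_c\to Z_{c+\varepsilon}$, and similarly on the left.

Suppose that $Z'\subset Z$ is a closed submanifold of codimension $r$ with trivial normal bundle. If, near $c$, the function $t$ is a submersion on $Z'$ and a trivial fibration on $Z\setminus Z'$, then the Thom isomorphism gives:
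\begin{equation}\label{eq:thom}
V_k^\pm(Z,c)\cong V^\pm_{k-r}(Z',c).
\end{equation}

\subsection{What the complexification detects}

\begin{theorem}\label{t:smith}
Let $f\colon\bR^n\to\bR$ be a non-constant polynomial and let $c\in\bR\setminus B(f_\bC)$.
\begin{enumerate}
\item[(a)] All the groups $V_k^\pm(f,c)$ are finite of odd order.
\item[(b)] If $n\le3$ then $c\notin B(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). Complex conjugation acts on the pair $(f_\bC^{-1}[c,c+\varepsilon],f_\bC^{-1}(c))$, whose homology is zero. By Smith's theorem \cite[Ch.~III]{Br}, if a finite dimensional simplicial pair with an involution has zero homology modulo $2$, then so has its fixed pair. Thus $V_k^+(f,c)\otimes\bZ/2=0$, and the same holds for $V_k^-$.

(b). The value $c$ is regular, which settles $n=1$. Let $n=3$ and $F_t:=f^{-1}(t)$. Choose a closed ball so large that its trace $N_c$ on $F_c$ is cut transversally and is a deformation retract. Its traces $N_t\subset F_t$ form a trivial family over a small interval $I$ around $c$.

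By (a), $H_*(F_t,N_t;\bZ/2)=0$ for $t\in I$. Hence each component $W$ of $F_t\setminus\operatorname{int}N_t$ satisfies $H_*(W,\partial W;\bZ/2)=0$. It is therefore a non-compact surface with one boundary circle and Euler characteristic zero, that is, a half-open annulus.

Cap these annuli with a trivial family of discs. For each boundary circle we obtain a submersion onto $I$ with all fibres diffeomorphic to $\bR^2$. Such a submersion is a locally trivial fibration \cite[Corollary 31]{Me}. By isotopy extension we may choose the trivialisation to preserve the discs. It then glues with a trivialisation of the family $N_t$.

For $n=2$ the components $W$ are half-lines, which are trivialised by arc length.
\end{proof}

\subsection{Systems which are trivial over $\bC$}

\begin{definition}
Let $R$ be an $\bR$-algebra, $R_\bC:=R\otimes\bC$ and $x=(x_1,\dots,x_m)$. A column $g\in R[x]^r$ is a \emph{$\bC$-trivial system over $R$} if $g=Mz$, where $M\in\GL_r(R_\bC[x])$ and $z_1,\dots,z_r$ are part of a system of coordinates of $R_\bC[x]$ over $R_\bC$. For $R=\bR$ we call the variety $\{g=0\}$ a \emph{form}.
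\end{definition}

The zero set of such a system is smooth over $\operatorname{Spec}R$, and over $\bC$ it becomes a trivial family of affine spaces. The property is unchanged if $g$ is multiplied by an invertible matrix. We shall also use that, if $\Psi$ is a polynomial automorphism, then so is
\begin{equation}\label{eq:diff}
w\longmapsto \big(\Psi(a+sw)-\Psi(a)\big)/s,
\end{equation}
with polynomial dependence on $a$ and $s$. The inverse is given by the same formula for $\Psi^{-1}$ at the point $\Psi(a)$.

\begin{lemma}\label{l:poly}
Let $g$ be a $\bC$-trivial system of $r$ equations over $\bR[t]$, with real zero set $Z$.
\begin{enumerate}
\item[(a)] The polynomial $f(t,x,v):=t+v\cdot g(t,x)$ is a complex coordinate, and $V_k^\pm(f,c)\cong V_{k-r}^\pm(Z,c)$ for all $c$.
\item[(b)] Let $U$ be an $r\times r$ matrix of new variables. The polynomial mapping $F(t,x,U):=(t,\det U,Ug(t,x))$ has no complex bifurcation value on the line $\{(t,1,0)\}$, and its real fibres over this line are $Z_t\times\SL_r(\bR)$.
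\end{enumerate}
\end{lemma}

\begin{proof}
(a). In the coordinates $v':=M^{\mathsf T}v$ we have $f=t+v'\cdot z$, which can replace $t$ as a coordinate. On $\{g\neq0\}$ the real function $f$ is trivialised by $v\mapsto v+\lambda g/\|g\|^2$. We apply \eqref{eq:thom} to $\{g=0\}=Z\times\bR^r$.

(b). We may assume $\det M=1$. Then $F_\bC=(t,\det U',U'z)$ with $U':=UM$, which is a trivial fibration where $\det U'\ne0$. The real fibres are as stated.
\end{proof}

\section{Producing bifurcation values by mapping cones}\label{s:cones}

\subsection{Algebraic mapping cones}
Let $h(y)$ be a row of $k$ real polynomials in $y=(y_1,\dots,y_N)$. We write $x=(y,\eta)$, where $\eta=(\eta_1,\dots,\eta_k)$, and we set:
\[ A:=\{y\mid h(y)\neq0\},\qquad D:=\{x\mid h(y)\cdot\eta=1\}. \]
The projection $D\to A$ is a bundle of affine spaces. Given $\phi\in R[x]^N$ which maps $D$ to $A$, consider the following equations in $x$, $w\in\bA^N$, $u\in\bA^k$ and $s,z\in\bA^1$:
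\begin{equation}\label{eq:cone}
g_1:=h(y)\cdot\eta-1-sz,\qquad g_2:=h(\phi(x)+sw)\cdot u-1-s.
\end{equation}

\begin{proposition}\label{p:cone}\
\begin{enumerate}
\item[(a)] For $R=\bR$, the real zero set of \eqref{eq:cone} is homotopy equivalent to the mapping cone of $\phi\colon D(\bR)\to A(\bR)$.
\item[(b)] Suppose that $\phi(x)\equiv\alpha_x(y)$ modulo $h(y)\cdot\eta-1$, where $\alpha_x$ is an automorphism of $\bA^N$ over $R_\bC[x]$ such that $h\circ\alpha_x=h\Theta$ for an invertible polynomial matrix $\Theta$. Then \eqref{eq:cone} is a $\bC$-trivial system over $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). Along $s=0$ the zero set is nonsingular and $s$ is a submersion. The part $\{s=0\}$ is a bundle of affine spaces over $D(\bR)$. Where $s\neq0$ we have the coordinates $x$, $y':=\phi(x)+sw$ and $u$, with $s=h(y')\cdot u-1$. So $\{s<0\}$ is contractible, by shrinking $u$, and $y'$ is a homotopy equivalence $\{s\ge0\}\to A(\bR)$. It equals $\phi(x)$ on $\{s=0\}$.

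(b). Write $\phi(x)=\alpha_x(y)+(g_1+sz)b(x)$. After adding a multiple of $g_1$ to $g_2$ we have $g_2=h(\alpha_x(y)+sw')\cdot u-1-s$, with the new coordinates $w':=w+zb(x)$. By \eqref{eq:diff}, the relation $\alpha_x(y)+sw'=\alpha_x(y+sw'')$ defines a further change of coordinates. We next replace $u$ by $u':=\Theta(x,y+sw'')u$, then $y$ by $y':=y+sw''$, and finally $z$ by $z':=z+(h(y')-h(y))\cdot\eta/s$. This gives:
\[ g_2=h(y')\cdot u'-1-s,\qquad g_1-z'g_2=h(y')\cdot(\eta-z'u')-1+z'. \]
Once $\eta$ is replaced by $\eta-z'u'$, these two polynomials can replace $s$ and $z'$ as coordinates.
\end{proof}

\subsection{A polynomial in thirteen variables}\label{ss:sl2}
Take $h(y)=(y_1,y_2)$ and identify $x$ with the matrix $\left(\begin{smallmatrix}y_1&-\eta_2\\ y_2&\eta_1\end{smallmatrix}\right)$, so that $D=\SL_2$. For a unit $e$ let:
\[ \kappa_e(x):=x\,J_e\adj(x)J_e^{-1},\qquad J_e:=\diag(1,e). \]
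For real $e$ this map acts on $\pi_1(\SL_2(\bR))=\bZ$ as multiplication by $1-\operatorname{sign}e$.

Over $\bC$, the restriction of $\kappa_{-1}$ to $\SL_2$ extends to a polynomial map from the space of all matrices to $\SL_2$. Indeed, conjugation by $J_{-1}$ is conjugation by $\delta:=\diag(i,-i)$. Write $\delta=\prod_j(1+N_j)$ with nilpotent matrices $N_j$. The matrix $xN_j\adj(x)$ is nilpotent for every $x$, so the required extension is:
\[ \tilde\kappa(x):=\prod\nolimits_j\big(1+xN_j\adj(x)\big)\cdot\delta^{-1}. \]
Therefore Proposition \ref{p:cone}(b) applies, with linear $\alpha_x$, to:
\begin{equation}\label{eq:phi}
\phi:=\kappa_{-1}(x)\,y\ \mbox{ over }\bR,\qquad \phi_l:=\kappa_{-1}(\kappa_{-t}(x))^l\,y\ \mbox{ over }\bR[t^{\pm1}].
\end{equation}
Here $l\in\bZ$, and negative powers mean powers of the adjugate. The real degree of $\phi$ is $3$. That of $\phi_l$ is $1+4l$ for $t>0$ and $1$ for $t<0$.

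We move the origin to the solution of \eqref{eq:cone} at which $s=-1$, $z=1$ and all other variables vanish. The linear part of the system there is $L=(z-s,-s)$, independently of $t$. After a translation and a linear change of the complex coordinates, the system reads:
\begin{equation}\label{eq:normal}
g=M\cdot L\Psi,\qquad M(0)=1,
\end{equation}
where the automorphism $\Psi$ fixes the origin and is tangent to the identity. Denote by $\xi$ the list of variables, and let:
\[ g^\lambda(\xi):=g(\lambda\xi)/\lambda,\qquad \Psi^\lambda(\xi):=\Psi(\lambda\xi)/\lambda,\qquad M^\lambda(\xi):=M(\lambda\xi). \]
Then $g^\lambda=M^\lambda\cdot L\Psi^\lambda$, where $M^\lambda$ and $\Psi^\lambda$ are invertible, polynomial in $\lambda$, and equal to the identity for $\lambda=0$.

\begin{example}\label{ex:13}
The first map in \eqref{eq:phi} is
\[ \phi=\big(y_1(y_1\eta_1-3y_2\eta_2),\ y_2(3y_1\eta_1-y_2\eta_2)\big). \]
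Lemma \ref{l:poly}(a), applied to the system $g^t$, shows that
\[ f=t+v_1\big(t\,y\cdot\eta+z-s-tsz\big)+v_2\big(t\,(t^2\phi+(ts-1)w)\cdot u-s\big) \]
is a complex coordinate in the $13$ variables $t,s,z\in\bR$ and $y,\eta,w,u,v\in\bR^2$.

The real zero set of $g^t$ is a vector space for $t=0$. For $t\ne0$ it is homotopy equivalent to the cone of a self-map of the circle of degree $3$. Hence $V_3^\pm(f,0)=\bZ/3$, and $0\in B(f)$. Moreover $f$ is weighted homogeneous of degree $1$, for the weights $1$ on $t$, $2$ on $v$ and $-1$ on the other variables. So $B(f)=\{0\}$. This is a bifurcation value at infinity, since $f$ has no critical points.
\end{example}

\subsection{Prescribing the vanishing homology}

\begin{theorem}\label{t:homology}
Let $G_k^\pm(c)$, for $c\in\bR$ and $k\geq0$, be finite abelian groups of odd order. Suppose that they are zero for $k\le3$, and that only finitely many are non-zero. Then there is a real polynomial $f$ which is a complex coordinate and satisfies $V_k^\pm(f,c)\cong G_k^\pm(c)$ for all $k$, $c$ and both signs.
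\end{theorem}

\begin{proof}
We work with systems of two equations over $\bR[t]$ of the shape \eqref{eq:normal}, always with the same $L$.

Given an odd number $d$, choose $l$ with $1+4l=\pm d$, and let $g$ be the system defined by $\phi_l$. Put $\lambda=t^K$. For large $K$, none of $g^\lambda$, $(M^\lambda)^{\pm1}$, $(\Psi^\lambda)^{\pm1}$ has a pole at $t=0$. So $g^\lambda$ is a system of our type. Its real zero set $Z$ has contractible fibres for $t\le0$. For $t>0$ the only reduced homology of the fibre is $H_1=\bZ/d$. Thus $V_1^+(Z,0)=\bZ/d$ is the only vanishing homology at $0$. There is none at $c\ne0$, by \eqref{eq:thom} applied to the hypersurface given by $s=0$ in the coordinates of \eqref{eq:cone}. Substituting $\pm(t-c)$ for $t$, we may place this group on either side of any value.

Now let $g^{(1)},\dots,g^{(m)}$ be systems of our type, with $g^{(j)}=M_j\cdot L\Psi_j$. After adding idle variables we may assume that they have the same variables. Let $P(\tau):=\prod_{j=1}^m(\tau-j)$, let $e_j(\tau)$ be the Lagrange polynomials of the roots of $P$, and let $w\in\bA^2$ be new variables. Set:
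\[ g:=\sum\nolimits_j e_j(\tau)g^{(j)}-P(\tau)w. \]
With $M:=\prod_jM_j^{e_j(\tau)}$ and $\Psi:=\Psi_1^{e_1(\tau)}\circ\dots\circ\Psi_m^{e_m(\tau)}$ we have $g\equiv M\cdot L\Psi$ modulo $P$. Therefore $g=M(L\Psi-Pw')$ after a change of the coordinates $w$, and $g$ is $\bC$-trivial over $\bR[t,\tau]$. Its zero set $Z$ is a graph where $P(\tau)\ne0$. Hence \eqref{eq:thom} gives:
\[ V_k^\pm(Z,c)\cong\bigoplus\nolimits_jV^\pm_{k-1}(Z^{(j)},c). \]

In particular, taking $m=1$ and translating $\tau$, the operation $g\mapsto g-\tau w$ raises degrees by one and preserves our type. So any odd cyclic group occurs in any degree $\ge1$. One use of the general construction then gives arbitrary sums in degrees $\ge2$. We conclude by Lemma \ref{l:poly}(a) with $r=2$.
\end{proof}

\section{Bifurcation without vanishing homology}

We now show that every finite acyclic complex is homotopy equivalent to the real locus of a form. We call a form \emph{acyclic} if its real locus is. All morphisms between real varieties are defined over $\bR$.

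\subsection{Lifting homotopies to automorphisms}\label{ss:lift}
In this subsection and the next we take:
\[ y=(y_1,y_2,y_3),\qquad P:=\prod_{j=1}^n(y_1-j),\qquad h:=(P,y_2,0,0), \]
with $A$ and $D$ as in Section \ref{s:cones}, and $o:=(0,1,0)\in A$. Let $k$ be $\bR$ or $\bC$. For a $k$-algebra $R$, let $\cG(R)$ be the group of $R$-automorphisms of $\bA^3$ which preserve the ideal $I:=(P,y_2)$.

Every $\alpha\in\cG(R)$ satisfies $h\circ\alpha=h\Theta$ with $\Theta$ invertible. Indeed, if two pairs $a,b$ generate $I$, elementary operations take $(a,0)$ to $(a,b)$ and then to $(0,b)$.

Where $P\neq0$, the point $y$ is the image of $o$ under the composite $T_y\in\cG(k[y][1/P])$ of the three shears, applied in this order,
\[ Y_1\mapsto Y_1+y_1Y_2,\qquad Y_2\mapsto Y_2+(y_2-1)\frac{P(Y_1)}{P(y_1)},\qquad Y_3\mapsto Y_3+y_3. \]
Where $y_2\neq0$, it is the image of $o$ under $Y\mapsto(Y_1+y_1Y_2,\,y_2Y_2,\,Y_3+y_3)$.

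\begin{lemma}\label{l:lift}\
\begin{enumerate}
\item[(a)] Let $R=k[s_1,\dots,s_m][1/b]$. If $H\in A(R[\tau])$ and $H(0)=\alpha_0(o)$ with $\alpha_0\in\cG(R)$, then $H=\alpha(o)$ for some $\alpha\in\cG(R[\tau])$ equal to $\alpha_0$ at $\tau=0$.
\item[(b)] If $H\colon D\times\bA^1\to A$ is a morphism over $k$ with $H(x,0)=y$, then there is $\alpha_x\in\cG(k[x])$ such that $H(x,1)=\alpha_x(y)$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show, by induction on the number of variables, that any point $H=(H_1,H_2,H_3)$ of $A$ with values in a polynomial ring lies in the $\cG$-orbit of a constant point.

A translation makes $H_3=0$. Using $y_2\mapsto y_2+P$ if necessary, we have $H_2\ne0$. After a linear change of variables the ring is $R_0[\tau]$ and $H_2$ has leading coefficient in $k^*$ with respect to $\tau$. Applying $y_1\mapsto y_1+\tau^Ky_2$ with $K$ large, we get the same property for $H_1$, which now has positive degree.

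Let $\chi(v_1,v_2)$ be the determinant of the multiplication by $v_2+H_2(\tau)$ on the free $R_0[v]$-module $R_0[v,\tau]/(P(v_1+H_1(\tau)))$. It belongs to the ideal generated by $P(v_1+H_1)$ and $v_2+H_2$. Also $\chi(0)$ is a unit, because $H$ takes values in $A$. In the coordinates
\[ v_1:=y_1-H_1(y_3),\qquad v_2:=y_2-H_2(y_3),\qquad y_3 \]
of $\bA^3$, consider the shear $y_3\mapsto y_3+\tau\chi(v)/\chi(0)$. Both it and its inverse are the identity modulo $I$, so it belongs to $\cG$. It sends $(H_1(0),H_2(0),0)$ to $(H_1,H_2,\tau)$. This completes the induction.

(a). We may assume $\alpha_0=1$. For large $K$ the point $H(b^K\tau)$ is polynomial in $s,\tau$ and congruent to $o$ modulo $b$. It therefore lies in $A(k[s,\tau])$. It is in the orbit of a constant point, hence in that of its value $o$ at the origin. Substituting $\tau/b^K$ for $\tau$ we get $H=\alpha(o)$, and we replace $\alpha$ by $\alpha\circ(\alpha|_{\tau=0})^{-1}$.

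(b). Let $b$ be $P$ or $y_2$. The ring of $D\cap\{b\ne0\}$ is a ring $R$ as in (a), and is a subring of $k[x][1/b]$. On this open set $H(\tau)=\alpha_b(\tau)(o)$ by (a). For large $K$ the automorphism
\[ \beta_b(\tau,\sigma):=\alpha_b(\tau+b^K\sigma)\,\alpha_b(\tau)^{-1} \]
and its inverse have no denominators, so $\beta_b\in\cG(k[x,\tau,\sigma])$. It sends $H(\tau)$ to $H(\tau+b^K\sigma)$ on the whole irreducible variety $D$. Choose $a,a'\in k[x]$ with $P^Ka+y_2^Ka'=1$ on $D$, and take $\alpha_x:=\beta_{y_2}(P^Ka,a')\,\beta_P(0,a)$.
\end{proof}

\subsection{Complexes of dimension two}
Let $\Omega(R)$ be the group of those $\alpha(\tau)\in\cG(R[\tau])$ such that $\alpha(0)=1$ and $\alpha(1)$ fixes $o$. We call an element \emph{null} if it is joined to $1$ by an element of $\Omega(R[\sigma])$, as $\sigma$ goes from $0$ to $1$. Null elements form a normal subgroup.

The group $\Phi:=\pi_1(A(\bR),o)$ is free on loops $\mu_1,\dots,\mu_n$, where $\mu_j$ crosses the wall $\{y_1=j,\ y_2<0\}$ once and meets no other such wall. Composing loops from right to left, the trace of $o$ defines a homomorphism $\Omega(\bR)\to\Phi$.

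\begin{lemma}\label{l:loops}
For suitable orientations of the $\mu_j$, there are $m_j(e)\in\Omega(\bR[e^{\pm1}])$ whose class in $\Phi$ is $1$ for $e>0$ and $\mu_j$ for $e<0$, and such that $m_j(-1)$ is null in $\Omega(\bC)$.
\end{lemma}

\begin{proof}
Consider the following path in $\SL_2$:
\[ \omega_e(\tau):=\begin{pmatrix}1&e\tau\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\tau/e&1\end{pmatrix}\begin{pmatrix}1&e\tau\\0&1\end{pmatrix}. \]
We have $\omega_e(1)^2=-1$ and $\omega_{-1}=\omega_1^{-1}$, and $\omega:=\omega_1$ makes a quarter of a turn. So $\gamma_e:=\omega^2\omega_e^{-2}$ is a loop, $\gamma_1$ is constant, and $\gamma_{-1}=\omega^4$ generates $\pi_1(\SL_2(\bR))$.

Work in the group of complex polynomial paths starting at $1$, modulo polynomial homotopies with fixed ends. There, conjugation by a path $\delta$ equals conjugation by the matrix $\delta(1)$, as one sees by conjugating with $\delta(\tau+\sigma(1-\tau))$. Hence $\omega^2$ is central. Taking $\delta(1)=\diag(i,-i)$, it is also conjugate to $\omega^{-2}$. Thus $\omega^4$ is polynomially null-homotopic over $\bC$.

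Let $l_j$ be the Lagrange polynomials of $0,1,\dots,n$. Define $\iota_j\colon\bA^2\setminus\{0\}\to A$ by
\[ \iota_j(a,b):=\big(j-ja,\ 1+l_j(j-ja)(b-1),\ 0\big). \]
It sends $(1,0)$ to $o$ and the unit circle to $\mu_j^{\pm1}$. Let $m_j(e)$ be a lift of the loop $\iota_j(\gamma_e\cdot(1,0))$, given by Lemma \ref{l:lift}(a).

The same lemma lifts the complex null-homotopy to some $\alpha_\sigma\in\Omega(\bC[\sigma])$, where $\alpha_0(\tau)$ and $\beta(\tau):=\alpha_1^{-1}m_j(-1)$ fix $o$ for all $\tau$. The family
\[ \alpha_\sigma(\tau)\,\alpha_0((1-\sigma)\tau)^{-1}\beta(\sigma\tau) \]
joins $1$ to $m_j(-1)$.
\end{proof}

\begin{proposition}\label{p:dim2}
Every finite acyclic complex of dimension $\le2$ is homotopy equivalent to the real locus of a form.
\end{proposition}

\begin{proof}
We may assume that the complex is given by a presentation with generators $a_1,\dots,a_n$ and relators $r_1,\dots,r_n$, whose matrix of exponents is invertible over $\bZ$. Its homotopy type does not change if a relator is inverted, or multiplied by a conjugate of another one. So we may assume $r_i\equiv a_i$ modulo commutators. Multiplying $r_i$ by elements $[r_j,a_l]^{\pm1}$ with $j\ne i$, we then arrange that $r_i=a_ic_i$ with $c_i$ a product of triple commutators $[u,[u',u'']]^{\pm1}$.

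Identify $a_i$ with the rectangle in $A(\bR)\cap\{y_3=0\}$ with the successive vertices
\[ (0,1),\quad (i+\tfrac12,1),\quad (i+\tfrac12,-1),\quad (0,-1). \]
These rectangles form a basis of $\Phi$. We write each $u,u',u''$ as a word in the $\mu_j$.

Let $R:=\bR[y][1/(Py_2)]$. It has the units $e_i:=(y_1-i)(y_1-i-1)$ for $i<n$, and $e_n:=n-y_1$. Define $\tilde c_i\in\Omega(R)$ by replacing each triple commutator in $c_i$ by
\[ \big[\,u(m(-1)),\ [\,u'(m(e_i)),\ u''(m(y_2))\,]\,\big]. \]
By Lemma \ref{l:loops}, $\tilde c_i$ is null over $\bC$. At a real point, its class in $\Phi$ is $c_i$ if $e_i<0$ and $y_2<0$, and is trivial otherwise. Let:
\[ \ell(y,\tau):=T_y\big((\tilde c_1\cdots\tilde c_n)(\tau)(o)\big). \]
This is a loop in $A$ based at $y$, defined where $Py_2\ne0$. Over $\bC$ it is joined to the constant loop $\ell_0$ by a polynomial family $\ell_\sigma$ of such loops, with $\ell_1=\ell$.

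For large $K$, the difference $\ell_\sigma(y,\tau)-y$ is the product of $\tau(1-\tau)/(Py_2)^{K-1}$ by a polynomial. Choose $\vartheta\in\bR[T]$ divisible by $T^K$ and congruent to $1$ modulo $(1-T)^K$, and put $\theta:=\vartheta(y_2\eta_2)$. On $D$ the product $\theta(1-\theta)$ is divisible by $(Py_2)^K$. Hence $\ell_\sigma(y,\theta)$ is regular on $D$ and equals $y$ where $Py_2=0$. It is thus a homotopy $D\times\bA^1\to A$ over $\bC$, from the projection to the real morphism $\phi:=\ell(y,\theta)$. Extend $\phi$ to a polynomial in $x$. By Lemma \ref{l:lift}(b) and Proposition \ref{p:cone}(b), the equations \eqref{eq:cone} define a form.

It remains to compute $\phi$ on the real loci, which are homotopy equivalent to wedges of circles. Lift the rectangle $a_i$ to $D(\bR)$ by taking $y_2\eta_2=1$ on the horizontal sides and $y_2\eta_2=0$ on the vertical sides, and by joining these linearly over the vertices. Along the sides $\phi$ is the projection. Over each vertex it runs through the loop $\ell$.

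When $T_y$ is deformed to the identity shear by shear, the point $o$ moves horizontally and then vertically, and crosses no wall. So the only non-trivial loop is inserted at $(i+\frac12,-1)$, and it contributes $c_i$. Thus $\phi_*(a_i)=a_ic_i=r_i$, and we conclude by Proposition \ref{p:cone}(a).
\end{proof}

\subsection{Gluing along morphisms}
From now on $A$, $B$ and $C$ denote forms.

\begin{lemma}\label{l:wall}
Let $W\to\bA^1$ be defined by a $\bC$-trivial system over $\bR[t]$, and let $\psi\colon\bA^1\times C\to W$ be a morphism over $\bA^1$. Then there is $X\to\bA^1$, also defined by a $\bC$-trivial system over $\bR[t]$, with a morphism $X\to W$ over $\bA^1$ such that:
\begin{enumerate}
\item[(a)] over $t\neq0$, it is a projection $W\times\bA^m\to W$;
\item[(b)] over $t=0$, it is a bundle of affine spaces $X_0\to C$ followed by $\psi$.
\end{enumerate}
In particular $X(\bR)$ is the homotopy pushout of $W(\bR)_{t\le0}\leftarrow C(\bR)\to W(\bR)_{t\ge0}$.
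\end{lemma}

\begin{proof}
We omit $t$ from the arguments. Let $g=Mz$ define $W$, and let $h(x)=M'z'$ define $C\subset\bA^m$. Extend $\psi$ to a polynomial, so that $g(\psi(x))=E(x)h(x)$ for a real matrix $E$. Define $X$ by the following equations in $x,v,w$:
\[ G_1:=h(x)-tv,\qquad G_2:=\big(g(\psi+tw)-g(\psi)\big)/t+Ev. \]
Since $g(\psi+tw)=tG_2+EG_1$, the point $\psi(x)+tw$ defines a morphism to $W$. It has the properties (a) and (b).

Put $M_0:=M(\psi)$ and $M_1:=M(\psi+tw)$. From $z(\psi)=M_0^{-1}E(G_1+tv)$ we get:
\[ G_2=M_1\Big(\frac{z(\psi+tw)-z(\psi)}{t}+M_0^{-1}Ev\Big)+\frac{M_1M_0^{-1}-1}{t}\,EG_1. \]
By \eqref{eq:diff}, the large bracket is part of a system of coordinates in $w$ over $\bC[t,x,v]$. Also $G_1=M'(z'-tM'^{-1}v)$, where the bracket is part of a system of coordinates in $x,v$ over $\bC[t]$. So $(G_1,G_2)$ is $\bC$-trivial.
\end{proof}

We next recall \emph{restriction of scalars}. Let $S\to\bA^m$ be a finite morphism whose ring is a free $\bR[x]$-module, and let $A$ be a form. There is a variety $A^S\to\bA^m$ whose fibre at $x$ is the space of morphisms $S_x\to A$. Its equations are obtained by evaluating those of $A$ on the ring of $S$ and taking components in a basis. This operation preserves automorphisms and invertible matrices, so these equations are a $\bC$-trivial system over $\bR[x]$. The constant maps give a morphism $\bA^m\times A\to A^S$.

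For real $x$, evaluation at the real points of $S_x$ is a homotopy equivalence:
\begin{equation}\label{eq:weil}
A^S_x(\bR)\ \simeq\prod_{\beta\in S_x(\bR)}A(\bR).
\end{equation}
Indeed, a pair of conjugate points of $S_x$ contributes the contractible factor $A(\bC)$, and nilpotents contribute bundles of affine spaces because $A$ is smooth.

\begin{lemma}\label{l:vietoris}
Let $X\to T$ and $X'\to T$ be submersive morphisms of nonsingular real algebraic sets, let $\rho\colon X\to X'$ be a continuous map over $T$, and fix a local system on $X'$. If $\rho$ induces isomorphisms on the homology of all fibres with these coefficients, then it does so on the total spaces.
\end{lemma}

\begin{proof}
Stratify $T$ into finitely many smooth cells over which both maps are trivial. The claim holds over each cell. Add the cells one at a time in order of increasing codimension, and use the five lemma and the Thom isomorphisms. These commute with $\rho$ because the Thom classes come from $T$.
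\end{proof}

\begin{lemma}\label{l:push}
Let $A\leftarrow C\to B$ be morphisms of acyclic forms. The homotopy pushout of the real loci is homotopy equivalent to the real locus of an acyclic form $X$, in such a way that the canonical map $A(\bR)\to X(\bR)$ comes from a morphism.
\end{lemma}

\begin{proof}
Let $\cK(A):=A^S$ for the cover $t=\beta^3-3\beta+3$ of the line, whose critical values are $1$ and $5$. By \eqref{eq:weil}, the constant maps give a homotopy equivalence $A(\bR)\to\cK(A)(\bR)_{t\le0}$.

We claim that $\cK(A)(\bR)_{t\ge0}$ is contractible. It is acyclic by \eqref{eq:weil} and the Mayer--Vietoris sequence. Let $\Gamma:=\pi_1(A(\bR))$. By van Kampen's theorem, its fundamental group is the colimit of the specialisation diagram
\[ \Gamma\leftarrow\Gamma^2\to\Gamma^3\leftarrow\Gamma^2\to\Gamma. \]
At $t=1$ the pair $(a,b)$ goes to $a$ and to $(a,b,b)$. At $t=5$ the pair $(b,c)$ goes to $(b,b,c)$ and to $c$. So the colimit is the quotient of $\Gamma^3$ by the normal closure of all $(1,b,b)$ and $(b,b,1)$. This closure contains the commutators of each factor, and $\Gamma$ is perfect. The claim follows.

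Let $W$ be the fibre product of $\cK(A)$ and of the pull-back of $\cK(B)$ by $t\mapsto-t$. Then $W(\bR)_{t\le0}\simeq A(\bR)$ and $W(\bR)_{t\ge0}\simeq B(\bR)$. We apply Lemma \ref{l:wall} to $\bA^1\times C\to\bA^1\times A\times B\to W$. A real point of $B$ gives the morphism from $A$ to $X_{-1}=W_{-1}\times\bA^m$.
\end{proof}

\subsection{From continuous maps to morphisms}
We first make a continuous map into one branch of a finite multivalued morphism.

\begin{lemma}\label{l:corr}
Let $C\subset\bA^m$ and $A$ be forms with $A(\bR)$ parallelisable, and let $\psi\colon C(\bR)\to A(\bR)$ be continuous. There are a finite free $S\to\bA^m$, a morphism $e\colon S\to A$ and a continuous section $\sigma\colon C(\bR)\to S(\bR)$ such that $e\circ\sigma$ is homotopic to $\psi$.
\end{lemma}

\begin{proof}
Let $A\subset\bA^N$ have dimension $d$. A generic real linear projection $l=(l_1,\dots,l_d)$ satisfies $\|a\|\le\mathrm{const}\,(1+\|l(a)\|)$ on $A(\bC)$. Let $\Lambda$ be the affine space of affine maps $\lambda\colon\bA^N\to\bA^d$, and let:
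\[ \Lambda':=\{(\lambda,a)\in\Lambda\times A\mid l_j(a)^2=\lambda_j(a),\ 1\le j\le d\}. \]
By the inequality, $\Lambda'\to\Lambda$ is proper, hence finite. The variety $\Lambda'\cong A\times\bA^{Nd}$ is smooth and has the dimension of $\Lambda$. So $\Lambda'\to\Lambda$ is flat, and it is free by the Quillen--Suslin theorem \cite{Qu}.

For $a\in A(\bR)$ choose $\lambda_a$, continuously in $a$, such that $(l_j^2-\lambda_{a,j})_j$ vanishes at $a$ and its differential on $T_aA$ is the given parallelisation. Then $\Lambda'\to\Lambda$ is a local diffeomorphism at $(\lambda_a,a)$.

The set $C(\bR)$ has a semi-algebraic deformation retraction $\rho$ onto a compact subset, so we may assume $\psi=\psi\circ\rho$. By the inverse function theorem, any continuous map $C(\bR)\to\Lambda(\bR)$ which is uniformly close to $x\mapsto\lambda_{\psi(x)}$ has a continuous lift to $\Lambda'(\bR)$ whose component in $A(\bR)$ is homotopic to $\psi$. By Weierstrass' theorem there are bounded semi-algebraic approximations of this kind, namely polynomials in $\rho$.

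Let $\mathcal R$ be the smallest ring of functions on $\bR^m$ which contains the polynomials and is closed under taking absolute values. Any closed semi-algebraic set can be written $Z=\bigcup_i\bigcap_j\{p_{ij}\ge0\}$ \cite[Theorem 2.7.2]{BCR}. It is then the zero set of the non-negative function
\[ q:=\prod\nolimits_i\sum\nolimits_j(|p_{ij}|-p_{ij})\in\mathcal R. \]
On a closed semi-algebraic set $Z'$ disjoint from $Z$, the function $1/q$ is bounded by an everywhere positive polynomial $b$ \cite[Proposition 2.6.2]{BCR}. So $\min(1,bq)\in\mathcal R$ takes values in $[0,1]$, and is $0$ on $Z$ and $1$ on $Z'$. Summing such functions over finitely many pairs of sublevel and superlevel sets, we approximate uniformly any bounded continuous semi-algebraic function on $C(\bR)$. Hence our approximation may be chosen with components in $\mathcal R$.

For each absolute value $|q|$ which occurs in these components, adjoin successively a root of $\beta^2=q^2$. We obtain a finite free $S_1\to\bA^m$, with the continuous real section $\beta=|q|$, and a morphism $S_1\to\Lambda$ which restricts to the approximation on this section. Take $S:=S_1\times_\Lambda\Lambda'$.
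\end{proof}

\begin{proposition}\label{p:rect}
Let $C$ and $A$ be acyclic forms and let $\psi\colon C(\bR)\to A(\bR)$ be continuous. There are a form $A'$, a morphism $C\to A'$ and a homotopy equivalence $A'(\bR)\to A(\bR)$ whose composite is homotopic to $\psi$.
\end{proposition}

\begin{proof}
The normal bundle of $A$ is trivial, so after multiplying $A$ by an affine space we may apply Lemma \ref{l:corr}. Let $X$ be the restriction of $A^S$ to $C$. It is a form. The morphism $e$ is a section $C\to X$. Evaluation at $\sigma$ is a continuous map $\rho\colon X(\bR)\to A(\bR)$, and its composite with this section is $e\circ\sigma\simeq\psi$.

By \eqref{eq:weil}, $\rho$ is on each fibre, up to homotopy, the projection of a power of $A(\bR)$ onto one factor. The other factors are acyclic, and so is $C(\bR)$. Lemma \ref{l:vietoris}, applied to $X(\bR)\to C(\bR)\times A(\bR)$, shows that $\rho$ induces isomorphisms on homology with coefficients in any local system on $A(\bR)$.

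Fix $a_0\in A(\bR)$ and consider the following morphisms to $X$:
\begin{itemize}
\item the section $C\to X$ given by the constant map $a_0$;
\item for $x\in C(\bR)$ and $\beta\in S_x(\bR)\setminus\{\sigma(x)\}$, the morphism $A\to X_x$ which sends $a$ to the map equal to $a$ on the connected component of $S_x$ containing $\beta$, and to $a_0$ on the other components.
\end{itemize}
On real points, their composites with $\rho$ are constant. We claim that the images of their fundamental groups normally generate $\ker\rho_*\subset\pi_1(X(\bR))$.

Let $Q$ be the quotient of $\pi_1(X(\bR))$ by the normal closure of these images. The constant maps $C\times A\to X$ induce a homomorphism $\pi_1(A(\bR))\to Q$ with left inverse $\rho_*$, and we must show that it is onto. Consider the connected covering of $X(\bR)$ which corresponds to its image. The constant maps lift to it. By \eqref{eq:weil}, the fundamental group of $X_x(\bR)$ is generated by the diagonal and the factors with $\beta\ne\sigma(x)$. So the lift extends uniquely to each fibre.

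The resulting section of the covering is continuous. Indeed, $X(\bR)\to C(\bR)$ is a submersion, so a path in a fibre can be moved continuously to the nearby fibres. The covering is therefore trivial, which proves the claim.

Both fundamental groups are finitely presented, so finitely many of these morphisms suffice. We attach a cone on each of them in turn, using Lemma \ref{l:push} with $B$ a point. This gives a form $A'$ and a morphism $X\to A'$. The map $\rho$ extends over the cones. The extension is an isomorphism on fundamental groups. It remains an isomorphism on homology with local coefficients, because the cones have acyclic bases on which the coefficients are constant. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

\subsection{The realisation theorem}

\begin{lemma}\label{l:decomp}
A finite acyclic complex $K$ of dimension $n\ge3$ is a homotopy pushout of finite acyclic complexes of dimensions at most $n-1$.
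\end{lemma}

\begin{proof}
The cellular boundary map $C_n\to C_{n-1}$ is split injective. Let $b$ be the rank of $C_n$. Sliding $(n-1)$-cells over one another realises the elementary changes of basis of $C_{n-1}$. So we may assume that all but $b$ of these cells span a complement of the image of $C_n$. Together with the $(n-2)$-skeleton they form an acyclic subcomplex $K'$. The $(n-1)$-skeleton $K_1$ is obtained from $K'$ by attaching the remaining $b$ cells, along maps $\alpha_i$ which we take to be pointed. Set:
\[ L:=K'\vee\bigvee\nolimits_bS^{n-2}\ \subset\ L':=K'\vee\bigvee\nolimits_bD^{n-1}. \]
Then $K_1=K'\cup_LL'$, for the retraction $L\to K'$ given by the $\alpha_i$.

The map $\pi_{n-1}(L',L)\to\pi_{n-1}(K_1,K')$ is onto, since the target is generated by the translates of the $b$ cells under $\pi_1(K')$. Let $\beta_j\in\pi_{n-1}(K_1)$ be the attaching classes of the $n$-cells. Lift their images in $\pi_{n-1}(K_1,K')$ to maps $\delta_j\colon(D^{n-1},S^{n-2})\to(L',L)$. The boundary of $\delta_j$ is null-homotopic in $K'$. Any null-homotopy forms, together with $\delta_j$, a sphere in $K_1$ whose class differs from $\beta_j$ by an element of $\pi_{n-1}(K')$. We choose the null-homotopy so that this class is $\beta_j$.

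Let $G$ be obtained from $L$ by attaching $(n-1)$-cells along the boundaries of the $\delta_j$. It maps to $L'$ by the $\delta_j$, and to $K'$ by the chosen null-homotopies. The homotopy pushout of $K'\leftarrow G\to L'$ is $K_1$ with $n$-cells attached along the $\beta_j$, which is $K$. Finally $L'\simeq K'$ is acyclic, and $G$ is acyclic by the Mayer--Vietoris sequence.
\end{proof}

\begin{theorem}\label{t:main}\
\begin{enumerate}
\item[(a)] Every finite acyclic complex is homotopy equivalent to the real locus of a real affine variety whose complexification is an affine space.
\item[(b)] Let $\psi\colon K_0\to K$ be any map of finite acyclic complexes. There is a $\bC$-trivial system over $\bR[t]$ whose real fibres are homotopy equivalent to $K_0$ for $t=0$ and to $K$ for $t\ne0$, and whose two specialisation maps at $0$ are homotopic to $\psi$.
\item[(c)] There are a real polynomial mapping $F$, an integer $r$, and a line in the target which does not meet $B(F_\bC)$, such that the real specialisation maps at one point of this line are
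\[ \psi\times\mathrm{id}\colon K_0\times\mathrm{SO}(r)\to K\times\mathrm{SO}(r) \]
up to homotopy equivalence. There is no real vanishing homology along the line, and yet this point belongs to $B(F)$ unless $\psi$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{p:rect} and Lemma \ref{l:push}, the homotopy types of real loci of acyclic forms are closed under homotopy pushouts along arbitrary continuous maps. By Proposition \ref{p:dim2} they include the finite acyclic complexes of dimension $\le2$. By Lemma \ref{l:decomp} and induction they include all finite acyclic complexes. This proves (a).

By Proposition \ref{p:rect} again, $\psi$ is realised by a morphism of forms $C\to A$. Lemma \ref{l:wall} with $W=\bA^1\times A$ gives (b). Lemma \ref{l:poly}(b) then gives (c).
\end{proof}

\subsection{Questions and Conjecture}\label{ss:questions}
The above results do not settle the following:
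\begin{itemize}
\item[(i)] What is the least number of variables of a real polynomial with $B(f)\not\subset B(f_\bC)$? By Theorem \ref{t:smith} and Example \ref{ex:13} it lies between $4$ and $13$.
\item[(ii)] Which groups occur in degrees $\le3$ in Theorem \ref{t:homology}?
\end{itemize}

By Smith theory the real locus of a form is acyclic modulo $2$. Theorems \ref{t:homology} and \ref{t:main} treat separately the two phenomena which this condition allows, odd torsion and perfect fundamental groups. The proofs of Lemma \ref{l:push} and Proposition \ref{p:rect} need integral acyclicity, and do not cover the mixed case.

\begin{conjecture}
Theorem \ref{t:main}(a) and (b) hold for all finite complexes which are acyclic modulo $2$.
\end{conjecture}

\end{document}
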